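\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}_{\geq 0}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
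\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Corwin showed that an explicit functional $H$ intertwines the $q$-Hahn TASEP and the $q$-Hahn Boson process. We find every exclusion process with parallel update which has a Markov dual with respect to $H$. These form an infinite dimensional simplex, in which the jump law of a free particle is arbitrary. We then allow $n$ species on $N$ sites and drop all locality assumptions. Every $N\times N$ matrix of non-negative integers yields an intertwined pair of Markov chains, and these pairs span all solutions of the intertwining relation which do not create particles. Their mixtures (with infinite entries allowed) exhaust the Markov solutions if and only if $n\geq N$.
\end{abstract}

\title{A classification of intertwinings of $q$-Hahn type}
\author{Claude}
\date{Autonomous unpublished manuscript}
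\maketitle

\section{Introduction}\label{s.intro}

We study the equation
\begin{equation}\tag{$\star$}\label{e.star}
PH=HQ^{\top},
\end{equation}
in which $H$ is the duality functional of $q$-TASEP and the Markov transition matrices $P$ and $Q$ are the unknowns. Corwin \cite{Cor}, extending \cite{BCS,BC}, proved that it is solved by Povolotsky's \cite{Pov} $(q,\mu,\nu)$-TASEP and $(q,\mu,\nu)$-Boson process, now called the $q$-Hahn processes. Later solutions include a two-sided process \cite{BarCor}, higher spin vertex models \cite{CP} and parameter swapping operators \cite{Pet}. Kuan \cite{Kuan} extended $H$ and the duality to the multi-species $q$-Hahn process of \cite{KMMO}. Each of these works verifies \eqref{e.star} for a particular integrable family.

The aim here is to describe all solutions. Theorem \ref{t.parallel} does so for exclusion processes with parallel update, the setting of \cite{Cor}. The two parameters $\mu,\nu$ are replaced by an arbitrary probability measure, and no further extension is possible in that setting. Theorem \ref{t.multi} constructs solutions with any number of species and jumps of any range and direction. Theorem \ref{t.class} is its converse, with a sharp condition on the number of species. All of the solutions come from one identity, Theorem \ref{t.cyclic}, in which a process, its dual and their environment play symmetric roles.

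The results are stated in this section and proved in Section \ref{s.proofs}. Section \ref{s.discuss} records the sources of the ideas we use and the questions we leave open.

\subsection{Notation}
Throughout, $0<q<1$ and $N\geq 1$. We write $(a;q)_m=\prod_{l=0}^{m-1}(1-aq^l)$ and $\binom{m}{j}_q=\frac{(q;q)_m}{(q;q)_j(q;q)_{m-j}}$. The set $\Zb=\Z_{\geq 0}\cup\{\infty\}$ is the one-point compactification of $\Z_{\geq0}$, and $q^\infty=0$.

Let $\XX^N$ be the set of integer vectors $\vec x=(x_1>\cdots>x_N)$. Put $x_0=+\infty$ and let $g_i=x_{i-1}-x_i-1$ be the gaps, so that $g_1=\infty$. Let $\YY^N$ be the set of $\vec y=(y_0,\ldots,y_N)\in\Z_{\geq0}^{N+1}$. The functional of \cite{Cor} is
\begin{equation}\label{e.H}
H(\vec x,\vec y)=\mathbf 1_{y_0=0}\prod_{i=1}^N q^{y_i(x_i+i)}.
\end{equation}

Let $\MM_{k,l}$ be the set of $k\times l$ matrices with entries in $\Z_{\geq 0}$, and let $e_{s,t}$ denote a matrix unit. We view $\alpha\in\MM_{k,l}$ as a collection of $|\alpha|=\sum\alpha_{s,t}$ \emph{tokens}. A token $\ta$ carries two labels $(\ta^-,\ta^+)$, and $\alpha_{s,t}$ tokens carry the labels $(s,t)$. The corner sums
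$$h_\alpha(s,t)=\#\{\ta\in\alpha:\ \ta^-\leq s,\ \ta^+\geq t\}$$
determine $\alpha$. For $\alpha\in\MM_{k,l}$ and $\beta\in\MM_{l,k}$ set
\begin{equation}\label{e.Hmulti}
H(\alpha,\beta)=q^{\#\{(\ta,\tb)\in\alpha\times\beta\,:\ \ta^+\geq\tb^-,\ \tb^+\geq\ta^-\}}=\prod_{\tb\in\beta}q^{h_\alpha(\tb^+,\tb^-)}=H(\beta,\alpha).
\end{equation}
For $k=1$ this is \eqref{e.H} with $x_i+i=h_\alpha(1,i)$, $y_i=\beta_{i,1}$ and $y_0=0$. In general it is the multi-species functional of \cite[Proposition 6.5]{Kuan}, up to a relabeling of sites and species.

\subsection{The rank distribution}
For $m,k\in\Z_{\geq0}$ define
\begin{equation}\label{e.rho}
\rho_k(j|m)=q^{(m-j)(k-j)}\binom{m}{j}_q\frac{(q;q)_k}{(q;q)_{k-j}},\qquad 0\leq j\leq\min(m,k),
\end{equation}
and $\rho_k(j|m)=0$ for other $j$. If $1/q$ is a prime power, this is the classical law of the rank of a uniform $m\times k$ matrix over the field with $1/q$ elements. The weights are polynomials in $q$, so they sum to one for every $q$. We include the limits $\rho_\infty(j|m)=\mathbf 1_{j=m}$ and $\rho_k(j|\infty)=\mathbf 1_{j=k}$.

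For $0\leq\nu\leq\mu<1$ the $q$-Hahn distribution is
$$\varphi_{q,\mu,\nu}(j|m)=\mu^j\frac{(\nu/\mu;q)_j(\mu;q)_{m-j}}{(\nu;q)_m}\binom mj_q,\qquad
\varphi_{q,\mu,\nu}(j|\infty)=\mu^j\frac{(\nu/\mu;q)_j(\mu;q)_\infty}{(q;q)_j(\nu;q)_\infty},$$
understood as $\mathbf 1_{j=0}$ if $\mu=0$. It is a mixture of rank distributions. In the language of the $q$-P\'olya urn, this is in \cite[Section 4]{GO}.

\begin{lemma}\label{l.mix}
We have $\varphi_{q,\mu,\nu}(j|m)=\sum_{k\geq0}\varphi_{q,\mu,\nu}(k|\infty)\,\rho_k(j|m)$.
\end{lemma}
\begin{proof}
Assume $m<\infty$ and $\mu>0$, the other cases being trivial. With $k=j+l$ the sum is
$$\mu^j(\nu/\mu;q)_j\binom mj_q\frac{(\mu;q)_\infty}{(\nu;q)_\infty}\sum_{l\geq0}\frac{(q^j\nu/\mu;q)_l}{(q;q)_l}(\mu q^{m-j})^l.$$
By the $q$-Binomial theorem the last series equals $(\nu q^m;q)_\infty/(\mu q^{m-j};q)_\infty$.
\end{proof}

\subsection{Intertwining for exclusion processes with parallel update}
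We say that a Markov transition matrix $P$ on $\XX^N$ has \emph{parallel update} if it moves $\vec x$ only to states $\vec x+\vec j$ with $0\leq j_i\leq g_i$ for all $i$. The jumps may be correlated, and their law may depend on $\vec x$ in any way.

Let $\KK=\Z_{\geq0}\times\Zb^{\,N-1}$ and $\vec k\in\KK$. Under $P_{\vec k}$ the jumps $j_i$ are independent with laws $\rho_{k_i}(\cdot|g_i)$. Under the transition matrix $Q_{\vec k}$ on $\YY^N$, each site $i\geq1$ simultaneously sends $s_i$ particles to site $i-1$, where the $s_i$ are independent with laws $\rho_{k_i}(\cdot|y_i)$. For a probability measure $\pi$ on $\KK$ put $P_\pi=\sum\pi(\vec k)P_{\vec k}$ and $Q_\pi=\sum\pi(\vec k)Q_{\vec k}$.

\begin{theorem}\label{t.parallel}
Let $H$ be given by \eqref{e.H}.
\begin{enumerate}
\item For every probability measure $\pi$ on $\KK$ we have $P_\pi H=HQ_\pi^\top$.
\item Conversely, let $P$ have parallel update, and suppose that $PH=HQ^\top$ for some Markov transition matrix $Q$ on $\YY^N$. Then $P=P_\pi$ for a unique $\pi$, and $Q(\vec y,\vec y\,')=Q_\pi(\vec y,\vec y\,')$ whenever $y_0=y_0'=0$.
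\end{enumerate}
\end{theorem}

In (2) we do not assume that $Q$ is local or that it conserves particles. By Lemma \ref{l.mix}, for $0<q<1$ the intertwining theorems of \cite{Cor} are the case of (1) in which the $k_i$ are independent with laws $\varphi_{q,\mu_i,\nu}(\cdot|\infty)$. We also obtain all solutions of the identity behind those theorems (\cite[Proposition 1.2]{Cor}, reproved in \cite{Bar}).

\begin{corollary}\label{c.identity}
For each $m\in\Z_{\geq0}$ let $\varphi(\cdot|m)$ be a probability distribution on $\{0,\ldots,m\}$. Then
\begin{equation}\label{e.sym}
\sum_{j=0}^m\varphi(j|m)q^{jy}=\sum_{s=0}^y\varphi(s|y)q^{sm}\qquad\text{for all }m,y\in\Z_{\geq0}
\end{equation}
if and only if $\varphi=\sum_k\pi(k)\rho_k$ for a probability measure $\pi$ on $\Zb$.
\end{corollary}

\subsection{A random product of integer matrices}
To go beyond parallel update we use the following operation.

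\begin{definition}\label{d.product}
Let $\alpha\in\MM_{k,l}$ and $\beta\in\MM_{l,m}$. Call $\ta\in\alpha$ and $\tb\in\beta$ \emph{compatible} if $\ta^+\geq\tb^-$. We build a random partial matching of their tokens in three steps.
\begin{enumerate}
\item List the tokens of $\alpha$ by increasing $\ta^+$ and those of $\beta$ by decreasing $\tb^-$. Each $\ta$ in turn inspects the compatible unmatched tokens of $\beta$ in order. It accepts each with probability $1-q$, and stops at the first acceptance. The accepted token, if any, is its \emph{partner}.
\item Sort the list of $\alpha$ by increasing $\ta^-$, repeatedly transposing neighbors which are strictly out of order. Suppose that $\ta$ is about to be transposed with its successor $\ta'$. If the partner of $\ta$ precedes the partner of $\ta'$ in the other list, the two exchange partners with probability $1-q$. Otherwise they keep their partners. Here ``no partner'' counts as coming after every token.
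\item Sort the list of $\beta$ by decreasing $\tb^+$, using the same rule.
\end{enumerate}
The random matrix $\alpha*\beta\in\MM_{k,m}$ has a token labeled $(\ta^-,\tb^+)$ for each resulting pair $(\ta,\tb)$.
\end{definition}

Ties and the order of the transpositions are settled by any deterministic rule. By Proposition \ref{p.rank} below, the law of $\alpha*\beta$ does not depend on this rule.

\begin{theorem}\label{t.cyclic}
For all $\alpha\in\MM_{k,l}$, $\beta\in\MM_{l,m}$ and $\gamma\in\MM_{m,k}$,
$$\EE\big[H(\alpha*\beta,\gamma)\big]=\EE\big[H(\beta*\gamma,\alpha)\big]=\EE\big[H(\gamma*\alpha,\beta)\big].$$
\end{theorem}

\subsection{Multi-species intertwining}
Fix a number of species $n\geq1$. The first process has states $\eta\in\MM_{n,N}$, with $\eta_{c,j}$ particles of species $c$ at site $j$. The dual process has states $\xi\in\MM_{N,n}$, with $\xi_{i,c}$ particles of species $c$ at site $i$. A matrix indexed by either state space is \emph{non-creating} if its entries vanish on transitions which increase the number of particles of some species. Particles may be lost, as they are at site $0$ in the Boson process. A \emph{dual pair} is a pair $(P,Q)$ of non-creating Markov transition matrices on $\MM_{n,N}$ and $\MM_{N,n}$ which satisfies \eqref{e.star} for the functional \eqref{e.Hmulti}. (The restriction excludes solutions such as $\eta\mapsto2\eta$, $\xi\mapsto2\xi$.)

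For $\kappa\in\MM_{N,N}$ define
$$P_\kappa(\eta,\eta')=\PP(\eta*\kappa=\eta'),\qquad Q_\kappa(\xi,\xi')=\PP(\kappa*\xi=\xi').$$
We call $\kappa$ the \emph{environment}, and a token of $\kappa$ labeled $(a,b)$ an \emph{arrow} with source $a$ and target $b$. Let $\Omega$ be the set of $N\times N$ matrices with entries in $\Zb$, two of them being identified if they have the same corner sums. The coordinates $q^{h_\kappa(a,b)}$ make $\Omega$ a countable compact subset of $[0,1]^{N^2}$ in which $\MM_{N,N}$ is dense.

\begin{theorem}\label{t.multi}
The entries of $P_\kappa$ and $Q_\kappa$ extend continuously to $\kappa\in\Omega$. For every probability measure $\pi$ on $\Omega$, the matrices $P_\pi=\sum\pi(\kappa)P_\kappa$ and $Q_\pi=\sum\pi(\kappa)Q_\kappa$ form a dual pair.
\end{theorem}

The multi-species $q$-Hahn process corresponds to one particular law on bidiagonal environments, see Example \ref{ex.qhahn}.

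\subsection{Classification of dual pairs}
The converse assumes nothing about the range, direction or independence of the jumps.

\begin{theorem}\label{t.class}
Fix $n,N\geq1$.
\begin{enumerate}
\item Let $(P,Q)$ be a dual pair and $d\geq0$. On states with at most $d$ particles, $(P,Q)$ is a real linear combination of the pairs $(P_\kappa,Q_\kappa)$ with $|\kappa|\leq d$.
\item If $n\geq N$, then $\pi\mapsto(P_\pi,Q_\pi)$ is a bijection from the probability measures on $\Omega$ onto the dual pairs.
\item If $n<N$, there is a dual pair which is not $(P_\pi,Q_\pi)$ for any probability measure $\pi$ on $\Omega$.
\end{enumerate}
\end{theorem}

\section{Proofs of the intertwining and classification theorems}\label{s.proofs}

\subsection{Invertibility of the duality functional}
Let $H_d$ be the square matrix of the values $H(\alpha,\beta)$, for $\alpha\in\MM_{k,l}$ and $\beta\in\MM_{l,k}$ with $|\alpha|,|\beta|\leq d$.

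\begin{lemma}\label{l.inv}
The matrix $H_d$ is invertible.
\end{lemma}
\begin{proof}
Number the $K=kl$ entries of $\alpha$ so that the corner sums take the form $h_r=\sum_{s\leq r}t_{r,s}\alpha_s$ with $t_{r,r}=1$. The functions $H(\cdot,\beta)$ with $|\beta|\leq d$ are the monomials of degree at most $d$ in $z_r=q^{h_r}$. We must show that a polynomial $f(z)$ of degree at most $d$ which vanishes whenever $|\alpha|\leq d$ is zero.

We prove this for every unitriangular $t$ by induction on $K+d$. The cases $K=0$ and $d=0$ are trivial. The points with $\alpha_1=0$ and the case $(K-1,d)$ give $f(1,z_2,\ldots,z_K)=0$. Thus $f=(z_1-1)\tilde f$, and $\tilde f$ vanishes at the points with $\alpha_1\geq1$. These are the images of the points with $|\alpha|\leq d-1$ under the scaling $z_r\mapsto q^{t_{r,1}}z_r$. The case $(K,d-1)$ gives $\tilde f=0$.
\end{proof}

\subsection{Random matrices over a finite field}
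The probabilities produced by Definition \ref{d.product} are polynomials in $q$. Polynomial identities among them may therefore be checked for $q=1/|\FF|$, with $\FF$ a finite field.

Let $A$ be a random matrix over $\FF$ with rows indexed by the tokens of $\alpha$ and columns by those of $\beta$. Its entries are independent and uniform at compatible pairs, and zero elsewhere. We call $A$ the \emph{random matrix of} $(\alpha,\beta)$. Write $A_{[s,t]}$ for its submatrix with rows $\{\ta^-\leq s\}$ and columns $\{\tb^+\geq t\}$.

\begin{proposition}\label{p.rank}
If $q=1/|\FF|$, the arrays $\big(h_{\alpha*\beta}(s,t)\big)_{s,t}$ and $\big(\rank A_{[s,t]}\big)_{s,t}$ have the same law.
\end{proposition}
\begin{proof}
Consider a matrix with ordered rows and columns. The \emph{pivot} of a nonzero vector is the position of its first nonzero coordinate. The vectors of an $r$-dimensional space have exactly $r$ different pivots. Let $R_t$ be the span of the first $t$ rows. Match row $t$ to the pivot of $R_t$ which is not a pivot of $R_{t-1}$, if there is one. Then the rank of each upper left corner is the number of matched pairs in it. This property characterizes the matching, so using columns in place of rows gives the same one.

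Each vector is congruent modulo $R_{t-1}$ to a unique vector vanishing at the pivots of $R_{t-1}$, which we call its \emph{reduction}. The partner of row $t$ is the pivot of its reduction.

Order the rows and columns of $A$ as in step (1). The sets $J_t$ of columns compatible with row $t$ increase with $t$, so $R_{t-1}\subset\FF^{J_t}$. Given the earlier rows, the reduction of row $t$ thus has independent uniform coordinates on the unmatched columns of $J_t$, and vanishes elsewhere. Each such coordinate is nonzero with probability $1-q$. Hence the matching of $A$ has the law of step (1).

Next, suppose that step (2) transposes the rows $\ta,\ta'$ in positions $t,t+1$. Just before doing so, add $\tau$ times row $\ta$ to row $\ta'$, where $\tau\in\FF$ is uniform and independent of the past. No pair is transposed twice, so $\ta$ preceded $\ta'$ in the initial list. Every column compatible with $\ta$ is therefore compatible with $\ta'$, and the row operation preserves the law of $A$.

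Among the spaces $R_1,R_2,\ldots$ only $R_t$ changes. So $\ta$ and $\ta'$ either keep or exchange their partners $p$ and $p'$, and the other pairs are unaffected. Let $v,v'$ be the reductions of the two rows modulo $R_{t-1}$, before the operation. The new partner of $\ta'$ is the pivot of $v'+\tau v$. If $v=0$, this is $p'$. Otherwise write $v'=w+\tau_0v$, where $w$ vanishes at $p$. Then $p'$ is the pivot of $w$, or ``no partner'' if $w=0$, and
$$v'+\tau v=w+(\tau+\tau_0)v.$$
If $p'$ precedes $p$, the new partner of $\ta'$ is $p'$. If $p$ precedes $p'$, it is $p$ unless $\tau=-\tau_0$, which has probability $q$. Thus, conditionally on the past, the matching changes by the rule of step (2).

The same argument applies to the columns in step (3), because their supports also increase along the initial list. At the end $A$ still has its original law, and each $A_{[s,t]}$ is an upper left corner. Its rank is the number of matched pairs with $\ta^-\leq s$ and $\tb^+\geq t$.
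\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cyclic}]
We may assume that $q=1/|\FF|$. Let $A,B,C$ be independent random matrices of $(\alpha,\beta)$, $(\beta,\gamma)$ and $(\gamma,\alpha)$, and let $\psi$ be a nontrivial additive character of $\FF$. For a fixed matrix $M$ and independent uniform vectors $u,v$,
$$\EE\big[\psi(u^\top Mv)\big]=\PP(Mv=0)=q^{\rank M}.$$
Now $\tr(CAB)=\sum_{\tc\in\gamma}C_{\tc,\cdot}\,A\,B_{\cdot,\tc}$, and given $A$ the summands are independent. The row $C_{\tc,\cdot}$ is uniform on the coordinates $\{\ta^-\leq\tc^+\}$, and the column $B_{\cdot,\tc}$ is uniform on the coordinates $\{\tb^+\geq\tc^-\}$. By Proposition \ref{p.rank},
$$\EE\big[\psi(\tr(CAB))\big]=\EE\Big[\prod_{\tc\in\gamma}q^{\rank A_{[\tc^+,\tc^-]}}\Big]=\EE\big[H(\alpha*\beta,\gamma)\big].$$
The left-hand side is invariant under cyclic permutations of $(\alpha,\beta,\gamma)$.
\end{proof}

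\begin{proof}[Proof of Theorem \ref{t.multi}]
By \eqref{e.Hmulti}, the functions $H(\cdot,\zeta)$, $\zeta\in\MM_{N,N}$, are exactly the monomials in the coordinates of $\Omega$. Hence
\begin{equation}\label{e.T}
T(\eta,\kappa,\xi):=\EE\big[H(\kappa,\xi*\eta)\big]
\end{equation}
is defined and continuous for $\kappa\in\Omega$. For finite $\kappa$ the matrices $P_\kappa,Q_\kappa$ are non-creating by construction, and Theorem \ref{t.cyclic} gives
\begin{equation}\label{e.TPQ}
(P_\kappa H)(\eta,\xi)=T(\eta,\kappa,\xi)=(HQ_\kappa^\top)(\eta,\xi).
\end{equation}
By Lemma \ref{l.inv}, each entry of $P_\kappa$ or $Q_\kappa$ is a finite linear combination of values of $T(\cdot,\kappa,\cdot)$. The coefficients are rational in $q$ and independent of $\kappa$. This gives the continuous extension. Each row is supported on a finite set independent of $\kappa$, so the extensions are Markov, non-creating, and satisfy \eqref{e.TPQ}. Now average over $\pi$.
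\end{proof}

\begin{example}\label{ex.qhahn}
Let $\kappa_{a,a}=\infty$ and $\kappa_{a,a+1}=k_a$, with all other entries zero. Apply Proposition \ref{p.rank} to $(\eta,\kappa)$, letting the diagonal entries tend to infinity. With probability tending to one, the columns of the arrows $(i,i)$ span all vectors supported on the particles at sites $\geq i$. So $h_{\eta*\kappa}(c,i)-h_\eta(c,i)$ is the rank of the $k_{i-1}$ columns of the arrows $(i-1,i)$, restricted to the particles of species $\leq c$ at site $i-1$.

Thus the sites $a<N$ act independently. A site with $m_c$ particles of species $c$ and $k=k_a$ sends $s_c$ of them one step to the right with probability
$$\prod_{c=1}^n\rho_{k-s_1-\cdots-s_{c-1}}(s_c|m_c)=\rho_k(s|m)\,\binom ms_q^{-1}q^{\sum_{c<c'}(m_c-s_c)s_{c'}}\prod_{c=1}^n\binom{m_c}{s_c}_q,$$
where $s=\sum s_c\leq k$ and $m=\sum m_c$. By rationality this holds for all $q$. Averaging over $k$ as in Lemma \ref{l.mix} gives the multi-species $q$-Hahn weights of \cite{KMMO}.
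\end{example}

\subsection{Parallel update}

\begin{proof}[Proof of Theorem \ref{t.parallel}]
For $1\times1$ matrices, Proposition \ref{p.rank} shows that $(m)*(k)$ and $(k)*(m)$ have law $\rho_k(\cdot|m)$. Theorem \ref{t.cyclic} then says that $\rho_k$ satisfies \eqref{e.sym}. For $k=\infty$ this is trivial. When $y_0=0$,
\begin{align*}
(P_{\vec k}H)(\vec x,\vec y)&=H(\vec x,\vec y)\,q^{k_1y_1}\prod_{i=2}^N\sum_j\rho_{k_i}(j|g_i)q^{jy_i},\\
(HQ_{\vec k}^\top)(\vec x,\vec y)&=H(\vec x,\vec y)\,\rho_{k_1}(0|y_1)\prod_{i=2}^N\sum_s\rho_{k_i}(s|y_i)q^{sg_i}.
\end{align*}
These agree, by \eqref{e.sym} and $\rho_k(0|y)=q^{ky}$. When $y_0>0$ both sides vanish. This proves (1).

For (2), put $z_i=q^{x_i+i}$, and $u_i=z_{i-1}/z_i=q^{g_i}$ for $i\geq2$. As $\vec x$ varies, $z_N$ ranges over $q^{\Z}$ and each $u_i$ ranges independently over $q^{\Z_{\geq0}}$. Let $\vec j$ be the vector of jumps under $P$. For $y_0=0$, dividing \eqref{e.star} by $H(\vec x,\vec y)$ gives
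$$S_{\vec y}:=\EE^{\vec x}\Big[\prod_{i=1}^Nq^{j_iy_i}\Big]=\sum_{\vec y\,':\,y'_0=0}Q(\vec y,\vec y\,')\prod_{i=1}^Nz_i^{y_i'-y_i}.$$
The left-hand side is at most $1$, so every monomial with $Q(\vec y,\vec y\,')>0$ is bounded on $\XX^N$. Writing $|\vec y|=\sum y_i$, this monomial equals
$$z_N^{|\vec y\,'|-|\vec y|}\prod_{i=2}^Nu_i^{\sum_{1\leq l<i}(y'_l-y_l)}.$$
Hence $|\vec y\,'|=|\vec y|$ and the exponents of the $u_i$ are non-negative. So $S_{\vec y}$ is a polynomial in $u$, and $S_{\vec y}\prod z_i^{y_i}$ is a polynomial in $z$. Its coefficients $Q(\vec y,\vec y\,')$ are determined by $P$, so the claim about $Q$ will follow from (1) and the claim about $P$.

Write $[w]_r=\prod_{l=0}^{r-1}(w-q^l)$. For $\vec r\in\Z_{\geq0}^N$ let $G_{\vec r}=\EE^{\vec x}\big[\prod_i[q^{j_i}]_{r_i}\big]$. This is a linear combination of the $S_{\vec y}$ with $y_i\leq r_i$ for all $i\geq 1$. So $G_{\vec r}$ is a polynomial in $u$, and $G_{\vec r}\prod z_i^{r_i}$ is a polynomial in $z$. Since $j_i\leq g_i$, it vanishes whenever $g_i<r_i$ for some $i\geq2$. Therefore $G_{\vec r}=p(u)\prod_{i\geq2}[u_i]_{r_i}$ for a polynomial $p$, and
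$$G_{\vec r}\prod_{i=1}^N z_i^{r_i}=z_1^{r_1}\,p(u)\prod_{i=2}^N\prod_{l=0}^{r_i-1}(z_{i-1}-q^lz_i).$$
The linear factors are coprime to $z_1\cdots z_N$, so $z_1^{r_1}p(u)$ is a polynomial in $z$. Distinct monomials in $u$ are distinct Laurent monomials in $z$. A nonconstant one contains a negative power of $z_i$, where $i\geq2$ is the largest index of a variable $u_i$ occurring in it. It follows that $p$ is a constant $c_{\vec r}$, that is,
\begin{equation}\label{e.newton}
\EE^{\vec x}\Big[\prod_{i=1}^N[q^{j_i}]_{r_i}\Big]=c_{\vec r}\prod_{i=2}^N[q^{g_i}]_{r_i}.
\end{equation}
The $q^{j_i}$ are bounded, so the constants $c_{\vec r}$ determine the law of $\vec j$ for every $\vec x$. Taking $r_2=\cdots=r_N=0$ shows that the law of $j_1$ does not depend on $\vec x$.

Let all gaps tend to infinity along a sequence for which the law of $\vec j$ converges weakly on the compact space $\Zb^{\,N}$. Call the limit $\pi$. It is carried by $\KK$, since the law of $j_1$ is fixed. From \eqref{e.newton},
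$$c_{\vec r}\prod_{i=2}^N[0]_{r_i}=\sum_{\vec k}\pi(\vec k)\prod_{i=1}^N[q^{k_i}]_{r_i},$$
and $[0]_r\neq0$. By (1), the same reasoning applies to $P_\pi$. By \eqref{e.rho}, the jump law of $P_\pi$ tends to $\pi$ as the gaps tend to infinity. So $P$ and $P_\pi$ have the same constants $c_{\vec r}$, and $P=P_\pi$. This limit also shows that $\pi$ is unique.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.identity}]
We have seen that each $\rho_k$ satisfies \eqref{e.sym}. Conversely, given $\varphi$, take $N=2$. Let $P$ move only the second particle, with jump law $\varphi(\cdot|g_2)$. Let $Q$ move particles only from site $2$ to site $1$, with law $\varphi(\cdot|y_2)$. Then \eqref{e.sym} gives \eqref{e.star}, and Theorem \ref{t.parallel}(2) applies.
\end{proof}

\subsection{Reading off the environment}
We return to $n$ species. The next lemma takes the place of the limit of large gaps.

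\begin{lemma}\label{l.probe}
Let $\zeta\in\MM_{N,N}$ have at most $n$ nonzero columns. There are states $\xi\in\MM_{N,n}$, with $|\xi|=|\zeta|$, and $\eta_M\in\MM_{n,N}$ such that
$$\lim_{M\to\infty}T(\eta_M,\kappa,\xi)=H(\kappa,\zeta)\qquad\text{uniformly in }\kappa\in\Omega.$$
If $n\geq N$, one may take $\eta_M=M\sum_{c\leq N}e_{c,c}$, and for $\xi$ the matrix $\zeta$ padded with zero columns.
\end{lemma}
\begin{proof}
Let the indices $f(1)<\cdots<f(m)$, where $m=\min(n,N)$, include all nonzero columns of $\zeta$. Put $\xi_{i,c}=\zeta_{i,f(c)}$ for $c\leq m$, $\xi_{i,c}=0$ for $c>m$, and $\eta_M=M\sum_{c\leq m}e_{c,f(c)}$. Run Definition \ref{d.product} for $\xi*\eta_M$.

With probability tending to one, step (1) gives every $\ta\in\xi$ a partner $\tb$ with $\tb^-=\ta^+$. Step (2) preserves this property. Indeed, when $\ta$ is transposed with its successor $\ta'$ we have $\ta^+\leq(\ta')^+$. In case of equality an exchange is harmless. Otherwise the partner of $\ta'$ comes first and there is no exchange. Step (3) is empty, as $f$ is increasing. So $\PP(\xi*\eta_M=\zeta)\to1$, and we conclude by \eqref{e.T}.
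\end{proof}

Let $\cL_d$ be the vector space of pairs $(P,Q)$ of real non-creating matrices, indexed by the states with at most $d$ particles, such that $PH_d=H_dQ^\top$. Every dual pair restricts to an element of $\cL_d$.

\begin{lemma}\label{l.indep}
If $n\geq N$, the pairs $(P_\kappa,Q_\kappa)$ with $|\kappa|\leq d$ are linearly independent in $\cL_d$.
\end{lemma}
\begin{proof}
Suppose that $\sum a_\kappa Q_\kappa(\xi,\cdot)=0$ for all $|\xi|\leq d$. By \eqref{e.TPQ}, $\sum a_\kappa T(\eta,\kappa,\xi)=0$ for these $\xi$ and for $\eta$ of any size. Lemma \ref{l.probe} gives $\sum a_\kappa H(\kappa,\zeta)=0$ for all $|\zeta|\leq d$. By Lemma \ref{l.inv}, all $a_\kappa$ vanish.
\end{proof}

\subsection{Symmetries forced by the intertwining}
Matrices act on row vectors, so that $XY$ means first $X$ and then $Y$. Let $m_c(\eta)$ be the number of particles of species $c$. We abbreviate $\eta_{c,>j}=\sum_{l>j}\eta_{c,l}$, and similarly for other partial sums. For $1\leq c<n$ define matrices $E_c,F_c$ whose only nonzero entries are
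\begin{align*}
E_c(\eta,\ \eta+e_{c,j}-e_{c+1,j})&=q^{\eta_{c+1,>j}}\,(1-q^{\eta_{c+1,j}}),\\
F_c(\eta,\ \eta-e_{c,j}+e_{c+1,j})&=q^{-\eta_{c,>j}}\,(1-q^{-\eta_{c,j}}).
\end{align*}
Each of them changes the species of one particle. A \emph{weight matrix} is a diagonal matrix whose entries depend only on $(m_1,\ldots,m_n)$. On the states with exactly $d$ particles, let $\cU_d$ be the algebra generated by the $E_c$, the $F_c$ and the weight matrices, and let $\cC_d$ be its commutant. Write $P^{(r)}$ for the block of $P$ with $|\eta|=|\eta'|=r$.

\begin{proposition}\label{p.commute}
The map $(P,Q)\mapsto(P^{(0)},\ldots,P^{(d)})$ is an injection of $\cL_d$ into $\cC_0\oplus\cdots\oplus\cC_d$.
\end{proposition}
\begin{proof}
Let $V,V'$ be the spaces of row vectors indexed by the $\eta$ and the $\xi$ with at most $d$ particles. The matrix $H_d$ is a nondegenerate pairing between them, for which $P$ and $Q$ are adjoint. For any numbers with $u_{N+1}=v_0=1$, summation by parts gives
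\begin{equation}\label{e.parts}
u_1+\sum_{j=1}^N(u_{j+1}-u_j)\,v_j=v_N+\sum_{i=1}^N(v_{i-1}-v_i)\,u_i.
\end{equation}
We use this in two cases.
\begin{itemize}
\item[(E)] Let $u_j=q^{\eta_{c+1,\geq j}}$ and $v_i=q^{\xi_{\leq i,c}}$. To \emph{relabel} a particle means to change its species from $c+1$ to $c$ in $\eta$, and from $c$ to $c+1$ in $\xi$.
\item[(F)] Let $u_j=q^{-\eta_{c,\geq j}}$ and $v_i=q^{-\xi_{\leq i,c}}$. To relabel a particle means to change its species from $c$ to $c+1$ in $\eta$, and from $c$ to $c-1$ in $\xi$. If $c=1$, the particle of $\xi$ is deleted.
\end{itemize}
In both cases, relabeling a particle of $\eta$ at site $j$ multiplies $H(\eta,\xi)$ by $v_j$, and relabeling a particle of $\xi$ at site $i$ multiplies it by $u_i$. Let $R$ fix $\eta$ with coefficient $u_1$ and relabel at site $j$ with coefficient $u_{j+1}-u_j$. Let $R'$ fix $\xi$ with coefficient $v_N$ and relabel at site $i$ with coefficient $v_{i-1}-v_i$. The latter coefficients vanish when there is no particle to relabel. Then \eqref{e.parts} says that $R$ and $R'$ are adjoint. Note that $R$ is a weight matrix plus $E_c$ in case (E), and a weight matrix plus $F_c$ in case (F).

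Let $W_m\subset V$ and $W_m'\subset V'$ be spanned by the states with at most $m$ particles of the species being relabeled. On $W_m/W_{m-1}$ and $W'_m/W'_{m-1}$ the maps $R$ and $R'$ act by the same scalar, namely $q^m$ in case (E) and $q^{-m}$ in case (F). These scalars are distinct. So $W_m=V_0\oplus\cdots\oplus V_m$ and $W'_m=V'_0\oplus\cdots\oplus V'_m$, where $V_l,V_l'$ are the corresponding eigenspaces. By adjointness $V_l\perp V'_m$ for $l\neq m$. Nondegeneracy then gives
$$V_m=W_m\cap(W'_{m-1})^\perp.$$
Being non-creating, $P$ preserves $W_m$ and $Q$ preserves $W'_{m-1}$. Hence $P$ preserves every $V_m$, and so commutes with $R$.

The matrix $R$ conserves the number of particles, so each block $P^{(r)}$ commutes with it. The block $P^{(r)}$ conserves every $m_c$, so it commutes with the weight matrices. It therefore commutes with $E_c$ and $F_c$, and lies in $\cC_r$.

We prove injectivity by induction on $d$, the case $d=0$ being clear. Suppose that all the blocks vanish. By induction $Q(\xi,\cdot)=0$ for $|\xi|<d$, so every row of $P$ is orthogonal to these $\xi$. Every row of $P$ is also supported on $\{|\eta'|<d\}$. Since $H_{d-1}$ is invertible, $P=0$, and then $Q=0$.
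\end{proof}

\begin{lemma}\label{l.dim}
If $n\geq N$, then $\dim\cC_d\leq\#\{\kappa\in\MM_{N,N}:|\kappa|=d\}$.
\end{lemma}
\begin{proof}
Call $\eta$ diagonal if $\eta_{c,j}=0$ for $c\neq j$. For $X\in\cC_d$ and diagonal $\eta$, the row $X(\eta,\cdot)$ is supported on the $\eta'$ with the same row sums as $\eta$. Such an $\eta'$ is an $N\times N$ matrix padded with zero rows, and it determines $\eta$. So it suffices to show that $X=0$ if its rows at diagonal states vanish.

We show that $X(\eta,\cdot)=0$ by induction on $w(\eta)=\sum\eta_{c,j}(c-j)^2$, which is zero exactly for diagonal $\eta$. Let $w(\eta)>0$.

Suppose first that some particle has species $c$ and site $j>c$, and choose one with $j$ maximal. Then $c<N\leq n$. Let $\tilde\eta$ be obtained by changing its species to $c+1$. We have $w(\tilde\eta)<w(\eta)$, and so
$$\sum_{\eta'}E_c(\tilde\eta,\eta')X(\eta',\cdot)=(XE_c)(\tilde\eta,\cdot)=0.$$
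By maximality, all particles of species $c+1$ in $\tilde\eta$ lie at sites $j'\leq j$. Relabeling one at $j'$ adds $2(j'-c)-1$ to $w$. Hence the sum contains $\eta$ with a nonzero coefficient, and otherwise only states with smaller $w$. Thus $X(\eta,\cdot)=0$.

In the remaining case some particle has species $c+1$ and site $j\leq c$. Choose one with $j$ minimal, and obtain $\tilde\eta$ by changing its species to $c$. Again $w(\tilde\eta)<w(\eta)$. All particles of species $c$ in $\tilde\eta$ lie at sites $j'\geq j$, and relabeling one at $j'$ adds $2(c-j')+1$ to $w$. The same argument applies with $F_c$.
\end{proof}

In the next lemma a superscript indicates the number of species. We regard $\MM_{n,N}$ as a subset of $\MM_{N,N}$ by adding zero rows.

\begin{lemma}\label{l.extend}
If $n<N$, every element of $\cC^n_d$ is the restriction of an element of $\cC^N_d$.
\end{lemma}
\begin{proof}
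Let $\omega(\eta)=q^{\sum_{c<c',\,j<j'}\eta_{c,j}\eta_{c',j'}}\big/\prod_{c,j}(q;q)_{\eta_{c,j}}>0$. If $\eta'=\eta+e_{c,j}-e_{c+1,j}$, then
$$\frac{\omega(\eta')}{\omega(\eta)}=q^{\eta_{c+1,>j}-\eta_{c,<j}}\,\frac{1-q^{\eta_{c+1,j}}}{1-q^{\eta_{c,j}+1}},\qquad\text{so}\qquad
\omega(\eta)E_c(\eta,\eta')=-q^{m_c(\eta)+1}\,\omega(\eta')F_c(\eta',\eta).$$
Thus $\cU=\cU_d^N$ is closed under adjoints for a positive definite inner product, and is semisimple.

Next we claim that
\begin{equation}\label{e.rel}
\begin{gathered}
F_cE_c=qE_cF_c+(1-q)(1-q^{m_{c+1}-m_c}),\qquad F_{c+1}E_c=q^{-1}E_cF_{c+1},\\
F_{c'}E_c=E_cF_{c'}\quad\text{for }c'\neq c,c+1.
\end{gathered}
\end{equation}
The last relation holds because neither operator alters the row on which the coefficients of the other depend. For the first two, consider the term in which $E$ acts at site $j$ and $F$ at a site $j'\neq j$. The operator acting further right changes the coefficient of the other by one power of $q$, which produces the factors $q$ and $q^{-1}$. For $j'=j$, write $a=\eta_{c,j}$ and $b=\eta_{c+1,j}$. The second relation follows from $(1-q^{-b})(1-q^{b-1})=q^{-1}(1-q^b)(1-q^{1-b})$. For the first,
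$$(1-q^{-a})(1-q^{b+1})-q(1-q^b)(1-q^{-a-1})=(1-q)(1-q^{b-a}),$$
and after multiplication by $q^{\eta_{c+1,>j}-\eta_{c,>j}}$ the sum over $j$ telescopes. This proves \eqref{e.rel}.

Consequently $\cU$ is spanned by words consisting of a weight matrix, then $E$'s, then $F$'s. Let $\Pi\in\cU$ be the projection onto the states with no species above $n$. A word containing a letter of index $c\geq n$ vanishes when multiplied by $\Pi$ on both sides. Indeed, such an $E_c$ finds no particle to relabel, and such an $F_c$ produces a species above $n$ which later $F$'s cannot lower. Hence $\Pi\cU\Pi\subset\cU^n_d$, and every element of $\cC_d^n$ commutes with $\Pi\cU\Pi$.

Finally, decompose the space of row vectors into simple $\cU$-modules as $\bigoplus S_i^{\oplus k_i}$, with the $S_i$ pairwise non-isomorphic. As $\cU$ is semisimple, the nonzero $S_i\Pi$ are pairwise non-isomorphic simple $\Pi\cU\Pi$-modules, with the same endomorphism rings as the $S_i$. So every $\Pi\cU\Pi$-endomorphism of the range of $\Pi$ extends to a $\cU$-endomorphism.
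\end{proof}

\begin{proof}[Proof of Theorem \ref{t.class}(1)]
Let $n\geq N$. Comparing dimensions in Lemma \ref{l.indep}, Proposition \ref{p.commute} and Lemma \ref{l.dim}, we see that the $(P_\kappa,Q_\kappa)$ with $|\kappa|\leq d$ form a basis of $\cL_d$, and that $\cL_d\to\bigoplus_{r\leq d}\cC_r$ is a bijection.

Let $n<N$. By Lemma \ref{l.extend}, each block $P^{(r)}$ extends to an element of $\cC_r^N$. By the case just treated, these extensions are the blocks of some combination $\sum_{|\kappa|\leq d}a_\kappa P_\kappa$ with $N$ species. Zero rows play no role in Definition \ref{d.product}, so with $n$ species this combination has the same blocks as $P$. Proposition \ref{p.commute} gives $(P,Q)=\sum a_\kappa(P_\kappa,Q_\kappa)$ in $\cL_d$.
\end{proof}

\subsection{Positivity with at least $N$ species}

\begin{proof}[Proof of Theorem \ref{t.class}(2)]
Let $(P,Q)$ be a dual pair and $\eta_M=M\sum_{c\leq N}e_{c,c}$. As $P$ is non-creating, $P(\eta_M,\cdot)$ is carried by matrices whose rows beyond the $N$th vanish. It may thus be viewed as a probability measure on the compact space $\Omega$. Let $\pi$ be a weak limit along a sequence $M\to\infty$.

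Fix $d$ and let $a_\kappa$ be the coefficients given by part (1). For $|\xi|\leq d$ and $\eta$ of any size,
\begin{equation}\label{e.signed}
(PH)(\eta,\xi)=(HQ^\top)(\eta,\xi)=\sum_{|\kappa|\leq d}a_\kappa T(\eta,\kappa,\xi).
\end{equation}
Take $\eta=\eta_M$ and pass to the limit with Lemma \ref{l.probe}. This gives
$$\sum_{\kappa\in\Omega}\pi(\kappa)H(\kappa,\zeta)=\sum_{|\kappa|\leq d}a_\kappa H(\kappa,\zeta)\qquad\text{for all }\zeta\in\MM_{N,N}\text{ with }|\zeta|\leq d.$$
By \eqref{e.T}, $T(\eta,\cdot,\xi)$ is an average of such functions $H(\cdot,\zeta)$. So in \eqref{e.signed} we may replace the $a_\kappa$ by $\pi$. Since $d$ is arbitrary, $PH=P_\pi H$ and $HQ^\top=HQ_\pi^\top$. Lemma \ref{l.inv} gives $(P,Q)=(P_\pi,Q_\pi)$.

By Lemma \ref{l.probe}, $P_\pi$ determines $\sum\pi(\kappa)H(\kappa,\zeta)$ for every $\zeta$. These are all the moments of a measure on $[0,1]^{N^2}$, so $\pi$ is unique.
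\end{proof}

\subsection{Failure of positivity with fewer species}

\begin{lemma}\label{l.dominate}
Let $\kappa^0$ consist of $n$ arrows $(a_t,b_t)$, with $a_1>\cdots>a_n\geq2$ and $b_1>\cdots>b_n$. Then, with $n$ species, we have entrywise
$$(1-q)P_{\kappa^0}\leq\sum_{|\kappa|\leq n,\ \kappa\neq\kappa^0}P_\kappa.$$
\end{lemma}
\begin{proof}
Consider any environment whose arrows $(a_t,b_t)$ have weakly decreasing sources and strictly decreasing targets. Record the outcome of one step from $\eta$ by a word $(c_t)$. Here $c_t$ is the species of the particle placed at $b_t$, and $c_t=n+1$ if there is none. This word has probability
\begin{equation}\label{e.word}
\prod_t\big(q^{D_t(c_t-1)}-q^{D_t(c_t)}\big),\qquad D_t(c)=h_\eta(c,a_t)-\#\{s<t:c_s\leq c\}\quad(1\leq c\leq n),
\end{equation}
where $D_t(0)=0$ and $D_t(n+1)=\infty$. To see this for $q=1/|\FF|$, order the rows of the random matrix by species and its columns by $t$. The supports of the columns increase, so the treatment of step (1) in the proof of Proposition \ref{p.rank} applies to columns. Arrow $t$ inspects the unmatched particles at sites $\geq a_t$ in order of species, and $D_t(c)$ of these have species at most $c$. This gives \eqref{e.word}, which extends to all $q$ as an identity of Laurent polynomials.

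Now fix $\eta$ and an outcome $\eta'$ with $P_{\kappa^0}(\eta,\eta')>0$, and let $c_1,\ldots,c_n$ be its word. It suffices to find one $\kappa\neq\kappa^0$ with $|\kappa|\leq n$ and $P_\kappa(\eta,\eta')\geq(1-q)P_{\kappa^0}(\eta,\eta')$. A strictly decreasing word of length $n$ in $\{1,\ldots,n+1\}$ begins with $n+1$ or ends with $1$. So one of three cases occurs.

If $c_1=n+1$, delete the first arrow. This removes the first factor of \eqref{e.word}, which is at most $1$, and leaves the others unchanged.

If $c_n=1$, replace $a_n$ by $a_n-1$. The last factor $1-q^{D_n(1)}$ does not decrease, and the others are unchanged.

If $c_t\leq c_{t+1}$ for some $t$, interchange the targets of arrows $t$ and $t+1$. Steps (1) and (2) of Definition \ref{d.product} are the same as for $\kappa^0$. Step (3), which is empty for $\kappa^0$, now transposes these two arrows. Suppose that the first two steps produce the word $(c_s)$. If $c_t=c_{t+1}$, the outcome is $\eta'$. If $c_t<c_{t+1}$, the two arrows exchange partners with probability $1-q$, and then the outcome is $\eta'$.
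\end{proof}

\begin{proof}[Proof of Theorem \ref{t.class}(3)]
For $\alpha\in\MM_{k,l}$, let $\alpha^\dagger\in\MM_{l,k}$ be obtained by replacing each token $(s,t)$ by $(l+1-t,k+1-s)$. Transposing the random matrix in Proposition \ref{p.rank} shows that $(\alpha*\beta)^\dagger$ and $\beta^\dagger*\alpha^\dagger$ have the same law. By polynomiality this holds for all $q$. Thus $Q_\kappa(\xi,\xi')=P_{\kappa^\dagger}(\xi^\dagger,(\xi')^\dagger)$.

Since $n<N$, we may take $\kappa^0=\sum_{i=1}^ne_{i+1,i}$. Both $\kappa^0$ and $(\kappa^0)^\dagger=\sum_{i=1}^ne_{N+1-i,N-i}$ satisfy the hypothesis of Lemma \ref{l.dominate}. Let $\sigma$ be the signed measure on $\{|\kappa|\leq n\}$ with weight $-(1-q)$ at $\kappa^0$ and weight $1$ elsewhere, divided by its total mass, which is positive. By the lemma, $P_\sigma=\sum\sigma(\kappa)P_\kappa$ and $Q_\sigma=\sum\sigma(\kappa)Q_\kappa$ have non-negative entries. Hence they form a dual pair.

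Suppose that $P_\sigma=P_\pi$ for a probability measure $\pi$ on $\Omega$. By Lemma \ref{l.probe},
$$\sum\pi(\kappa)H(\kappa,\zeta)=\sum\sigma(\kappa)H(\kappa,\zeta)$$
for every $\zeta$ with at most $n$ nonzero columns. For $\zeta=l\,e_{1,N}$ we have $H(\kappa,\zeta)=q^{l|\kappa|}$. So the images of $\pi$ and $\sigma$ under $\kappa\mapsto q^{|\kappa|}$ have the same moments, and $\pi$ is carried by $\{|\kappa|\leq n\}$. Every $\zeta$ with $|\zeta|\leq n$ has at most $n$ nonzero columns, so Lemma \ref{l.inv} gives $\pi=\sigma$. This contradicts $\sigma(\kappa^0)<0$.
\end{proof}

\section{Discussion, related work and open questions}\label{s.discuss}

\subsection{$q$-exchangeability}
The distributions $\rho_k$ are the extreme points in the $q$-analogue of de Finetti's theorem, outlined by Kerov and proved by Gnedin--Olshanski \cite{GO}. They also interpret these laws over finite fields, and recover the mixing measure by a limit like our limit of large gaps. In their terms, Corollary \ref{c.identity} says that \eqref{e.sym} holds exactly when $\varphi(\cdot|m)$ is the law of the number of ones among the first $m$ terms of an infinite $q$-exchangeable binary sequence.

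\subsection{Finite fields and quantum groups}
Step (1) of Definition \ref{d.product} is the correspondence between rook placements and matrices supported on a Ferrers board, as in Haglund \cite{Hag}. Steps (2) and (3) follow the multiplication rule of Solomon's Iwahori algebra of the matrix monoid \cite{Sol}. The use of such Hecke-type rules to define multi-species particle systems, and of an anti-involution to relate them, is developed by Bufetov \cite{Buf}. Integer matrices as relative positions of flags go back to Beilinson--Lusztig--MacPherson \cite{BLM}, as does the kind of triangularity used in Lemma \ref{l.dim}. The relations \eqref{e.rel} are a twisted form of relations in $U_q(\mathfrak{gl}_n)$, and Lemmas \ref{l.dim} and \ref{l.extend} parallel quantum Howe duality \cite{Zh}.

Dualities are commonly derived from a known symmetry of a known process, see \cite{GKRV,Kuan,FKZ}. Proposition \ref{p.commute} goes the other way and derives the symmetry from \eqref{e.star}.

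\subsection{Intertwining and solvability}
As $q\to0$, $\rho_k(\cdot|m)$ concentrates at $\min(m,k)$. Then $P_{\vec k}$ becomes the first passage recursion $x_i'=\min(x_i+k_i,x_{i-1}-1)$, with arbitrary weights. As $q\to1$ with $q^k\to1-p$, it tends to the Binomial law with parameters $m$ and $p$. The dual particles then become random walks in a common random environment, again with arbitrary law. Thus \eqref{e.star} holds well beyond the family singled out by the Bethe ansatz in \cite{Pov}. For every $\pi$ it gives closed evolution equations for the $q$-moments. We do not claim contour integral or Fredholm determinant formulas for general $\pi$.

\subsection{Fewer species than sites}
For $n<N$, Theorem \ref{t.class} solves the linear problem, but it does not identify the extreme dual pairs. The smallest pair which is not a mixture occurs for $n=1$ and $N=2$, with $P=P_{e_{1,1}}+P_{e_{2,2}}-P_{e_{2,1}}$. From $(\eta_1,\eta_2)$ this chain leaves a single particle at site $2$ with probability $1-q^{\eta_2}$, a single particle at site $1$ with probability $q^{\eta_2}(1-q^{\eta_1})$, and otherwise nothing. A description of all extreme pairs for $n<N$ remains open. We have also not treated $q<0$, which \cite{Cor} allows, and for which the weights \eqref{e.rho} need not be non-negative.

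\begin{thebibliography}{KMMO}

\bibitem[Bar]{Bar} G.~Barraquand. A short proof of a symmetry identity for the $q$-Hahn distribution. \emph{Electron. Commun. Probab.} 19, no.~50, 2014.

\bibitem[BarC]{BarCor} G.~Barraquand, I.~Corwin. The $q$-Hahn asymmetric exclusion process. \emph{Ann. Appl. Probab.} 26, 2016. arXiv:1501.03445.

\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig, R.~MacPherson. A geometric setting for the quantum deformation of $GL_n$. \emph{Duke Math. J.} 61, 1990.

\bibitem[BC]{BC} A.~Borodin, I.~Corwin. Discrete time $q$-TASEPs. arXiv:1305.2972.

\bibitem[BCS]{BCS} A.~Borodin, I.~Corwin, T.~Sasamoto. From duality to determinants for $q$-TASEP and ASEP. \emph{Ann. Probab.} 42, 2014.

\bibitem[Buf]{Buf} A.~Bufetov. Interacting particle systems and random walks on Hecke algebras. arXiv:2003.02730.

\bibitem[Cor]{Cor} I.~Corwin. The $(q,\mu,\nu)$-Boson process and $(q,\mu,\nu)$-TASEP. arXiv:1401.3321.

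\bibitem[CP]{CP} I.~Corwin, L.~Petrov. Stochastic higher spin vertex models on the line. \emph{Comm. Math. Phys.} 343, 2016.

\bibitem[FKZ]{FKZ} C.~Franceschini, J.~Kuan, Z.~Zhou. Orthogonal polynomial duality and unitary symmetries of multi-species ASEP$(q,\theta)$ and higher-spin vertex models via $^*$-bialgebra structure of higher rank quantum groups. arXiv:2209.03531.

\bibitem[GKRV]{GKRV} C.~Giardin\`a, J.~Kurchan, F.~Redig, K.~Vafayi. Duality and hidden symmetries in interacting particle systems. \emph{J. Stat. Phys.} 135, 2009.

\bibitem[GO]{GO} A.~Gnedin, G.~Olshanski. A $q$-analogue of de Finetti's theorem. \emph{Electron. J. Combin.} 16, R78, 2009.

\bibitem[Hag]{Hag} J.~Haglund. $q$-rook polynomials and matrices over finite fields. \emph{Adv. Appl. Math.} 20, 1998.

\bibitem[Kuan]{Kuan} J.~Kuan. An algebraic construction of duality functions for the stochastic $U_q(A_n^{(1)})$ vertex model and its degenerations. arXiv:1701.04468.

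\bibitem[KMMO]{KMMO} A.~Kuniba, V.~Mangazeev, S.~Maruyama, M.~Okado. Stochastic $R$ matrix for $U_q(A_n^{(1)})$. \emph{Nuclear Phys. B} 913, 2016.

\bibitem[Pet]{Pet} L.~Petrov. Parameter permutation symmetry in particle systems and random polymers. arXiv:1912.06067.

\bibitem[Pov]{Pov} A.~Povolotsky. On the integrability of zero-range chipping models with factorized steady states. \emph{J. Phys. A} 46, 465205, 2013.

\bibitem[Sol]{Sol} L.~Solomon. The Bruhat decomposition, Tits system and Iwahori ring for the monoid of matrices over a finite field. \emph{Geom. Dedicata} 36, 1990.

\bibitem[Zh]{Zh} R.~B.~Zhang. Howe duality and the quantum general linear group. \emph{Proc. Amer. Math. Soc.} 131, 2003.

\end{thebibliography}
\end{document}
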